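\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open-problem}[theorem]{Open Problem}
\newcommand{\CCase}[1]{\smallskip\noindent{\bf Case #1:}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{A Dichotomy for Approximation of Maximum Profit $H$-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a digraph or, more generally, a finite relational structure $H$. In the maximum profit homomorphism problem, MaxHOM($H$), each vertex of the input has a list of colors and a non-negative profit for each color, and the task is to find a list homomorphism to $H$ of largest total profit. For exact optimization this is the minimum cost homomorphism problem, whose complexity is known. For approximation the two problems differ.

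We classify the constant factor approximability of MaxHOM($H$) for every $H$. There are two obstructions: a \emph{blocker}, on two colors, and a \emph{tripod}, on four.
\begin{itemize}
\item If $H$ has neither, then MaxHOM($H$) has a deterministic constant factor approximation algorithm.
\item If $H$ has a blocker, then it is as hard to approximate as \textsc{Maximum Independent Set}.
\item If $H$ has a tripod, then every constant factor is NP-hard under the Unique Games Conjecture.
\end{itemize}
The classification extends to the case where only a prescribed set of colors may carry profit. The algorithm rounds a solution of the clique inequalities of a conflict graph. It needs no ordering of $H$ and no majority or near-unanimity polymorphism.
\end{abstract}

\section{Introduction}

A \emph{relational structure} $H$ consists of a finite set $V(H)$ and finitely many relations on it. A digraph is a structure with one binary relation. A \emph{homomorphism} from a structure $D$ to $H$, or an \emph{$H$-coloring} of $D$, is a map $f:V(D)\to V(H)$ that sends each relation of $D$ into the corresponding relation of $H$. We call the elements of $V(H)$ \emph{colors} and put $h=|V(H)|$. In the list homomorphism problem LHOM($H$), every vertex $v$ of $D$ comes with a list $L(v)\subseteq V(H)$, and a \emph{solution} is a homomorphism with $f(v)\in L(v)$ for all $v$.

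Suppose that we are also given non-negative rationals $w(v,a)$. The minimum cost homomorphism problem MinHOM($H$) asks for a solution minimizing $\sum_v w(v,f(v))$. The \emph{maximum profit homomorphism problem} MaxHOM($H$) asks for a solution maximizing this sum. For $A\subseteq V(H)$, we write MaxHOM($H,A$) for the restriction in which $w(v,a)=0$ whenever $a\notin A$.

\begin{example}[\textsc{Maximum Independent Set}]
Take the graph $H$ with edges $ac$ and $cc$, and let $A=\{a\}$. The sets that can receive color $a$ are the independent sets of the input graph.
\end{example}

\begin{example}[\textsc{Maximum Antichain}]\label{ex:antichain}
Take the digraph $H$ with arcs $bb,ba,bb',ab',b'b'$, and let $A=\{a\}$. On an acyclic input, a set can receive color $a$ exactly when no directed path joins two of its members. A heaviest such set can be found by network flows.
\end{example}

\begin{example}[\textsc{Max Ones} for linear equations]\label{ex:linear}
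Let $V(H)=\{0,1\}$, with the relations $x+y+z=0$ and $x+y+z=1$ modulo $2$. The problem is NP-hard, but a uniformly random solution earns at least half of the optimum in expectation.
\end{example}

\paragraph{Exact Optimization}
Subtracting all the weights from a large number turns one of the two problems into the other. Their exact complexity was determined for graphs in~\cite{GHRY}, for digraphs in~\cite{HR}, and for all structures by Takhanov~\cite{Tak}. Uppman~\cite{Upp} treated prescribed sets of cost functions. Bulatov~\cite{Bul} classified the underlying feasibility problem LHOM($H$).

\paragraph{Approximation}
Without hard constraints, a random assignment approximates every \textsc{Max CSP} within a constant. Hard constraints destroy this argument. Khanna, Sudan, Trevisan and Williamson~\cite{KSTW} settled the two-element case in both directions, under the names \textsc{Min Ones} and \textsc{Max Ones}.

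On larger domains, Rafiey, Rafiey and Santos~\cite{RRS} asked for an approximation dichotomy for weighted $H$-coloring. They conjectured that, for minimization, the only obstruction in a digraph is a digraph asteroidal triple. DeHaan, Huang and Lee~\cite{DHL} gave a counterexample under the Unique Games Conjecture (UGC), and proved that a conservative near-unanimity polymorphism is necessary. Dichotomies for MinHOM($H$) have since been obtained by Kozik and \v{Z}ivn\'y~\cite{KoZ} for structures with a conservative majority polymorphism, and by Hell, Mastrolilli, Nevisi and Rafiey~\cite{HMNR} for connected graphs.

For maximization, the closest work is that of Jonsson, Kuivinen and Nordh~\cite{JKN} on \textsc{Max Sol}, where colors are integers and the objective is linear. They classified its approximability for maximal constraint languages on at most four elements, and for languages containing all permutations. See also the survey~\cite{JN}. We know of no earlier classification of the approximability of MaxHOM($H$), even for digraphs.

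\subsection{Our Contributions}

We answer the maximization form of the question of~\cite{RRS} for all finite structures, and the answer is given by forbidden configurations.

A \emph{gadget} is an instance of LHOM($H$) together with a tuple of its vertices. It \emph{defines} the relation formed by the restrictions of its solutions to that tuple.

\begin{definition}[Blocker and tripod]\label{def:obs}
Let $C\subseteq V(H)$ and $a\in V(H)\setminus C$. Colors $c,c'\in C$ are \emph{separated over $C$}, with center $a$, if some definable binary relation contains
\[
(c,a),\qquad (a,c'),\qquad\text{and}\qquad (z,z)\ \text{ for all } z\in C,
\]
but does not contain $(a,a)$.
\begin{itemize}
\item[--] A \emph{blocker at $a$} is a color $c$ that is separated from itself over $\{c\}$.
\item[--] A \emph{tripod at $a$} is a set $C$ of three colors, any two of which are separated over $C$.
\end{itemize}
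\end{definition}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $H$ be a finite relational structure and let $A\subseteq V(H)$.
\begin{enumerate}[(1)]
\item If LHOM($H$) is polynomial-time solvable, and there is no blocker and no tripod at any $a\in A$, then MaxHOM($H,A$) has a deterministic polynomial-time $h^{O(h^2)}$-approximation algorithm.
\item If there is a blocker at some $a\in A$, then for every $\varepsilon>0$ it is NP-hard to approximate MaxHOM($H,A$) within $n^{1-\varepsilon}$, where $n$ is the number of vertices that carry profit.
\item If there is a tripod at some $a\in A$, then, assuming the UGC, it is NP-hard to approximate MaxHOM($H,A$) within any constant.
\end{enumerate}
\end{theorem}

In every remaining case LHOM($H$) is NP-complete~\cite{Bul}, so it is hard to find any solution at all. For $A=V(H)$ the hypothesis on LHOM($H$) is redundant, by the remark after Lemma~\ref{lem:pairs}. Hence, assuming the UGC and P $\neq$ NP,
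\begin{center}
\emph{MaxHOM($H$) is approximable within a constant if and only if\\ $H$ has no blocker and no tripod.}
\end{center}
The criterion is decidable, since it depends only on polymorphisms of arity at most five. A proof of the UGC was recently announced~\cite{OAI}. It would remove that assumption from part~(3).

The next example shows that the second obstruction cannot be left out.

\begin{example}[A tripod without a blocker]
Let $V(H)=\{a,p,q,r\}$, with the two relations
\[
\{pp,\,pa,\,pq,\,aq,\,qq,\,rr\}\qquad\text{and}\qquad(\{p,q\}\times V(H))\cup(V(H)\times\{r\}).
\]
Over $\{p,q,r\}$, the first separates $p$ from $q$ and the second separates both from $r$. Both relations are closed under taking maxima in each of the orders $p<a<q<r$, $\ q<a<p<r$ and $r<a<p<q$, and so is every definable relation. For any colors $x\ne y$, one of these orders has $x>y$. Thus a definable relation containing $(x,y)$ and $(y,x)$ contains $(x,x)$, and there is no blocker.
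\end{example}

The algorithm alternates between the ideas behind Examples~\ref{ex:antichain} and~\ref{ex:linear}. It keeps a set $W$ of vertices and a set $C$ of colors, each of which can be given to all of $W$ at once. It shrinks $W$ in order to obtain new colors for $C$, until it obtains the profitable color $a$. Either a combination of known solutions produces a new color, or two colors behave like $b$ and $b'$ in Example~\ref{ex:antichain} and we pass to an antichain. The difficulty is that this antichain must be chosen without spoiling the later choices.

Section~\ref{sec:retract} simplifies the set $C$. Section~\ref{sec:conflict} shows that, in the absence of obstructions, all conflicts between vertices are aligned with one partial order. Section~\ref{sec:alg} uses this to prove part~(1), and Section~\ref{sec:hard} proves parts~(2) and~(3).

Our results concern maximization. They do not classify MinHOM($H$), and they do not decide when the ratio can be made independent of $H$, another question raised in~\cite{RRS}.

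\begin{open-problem}
What is the best ratio in part (1) of Theorem~\ref{thm:main}? How does the best ratio grow with $n$ when $H$ has a tripod but no blocker?
\end{open-problem}

\section{Definitions and Preliminaries}

Throughout, a \emph{polymorphism} is an operation $f$ on $V(H)$ that preserves all relations of $H$ when applied coordinatewise, and that is conservative: $f(x_1,\dots,x_k)\in\{x_1,\dots,x_k\}$. Polymorphisms preserve definable relations. The smallest definable relation containing tuples $t_1,\dots,t_k$ consists of all tuples $f(t_1,\dots,t_k)$, and we say that it is \emph{generated} by them. A gadget for it is the power $H^k$, with list $\{x_1,\dots,x_k\}$ at the vertex $(x_1,\dots,x_k)$. Definable binary relations are closed under inversion and under composition, where
\[
R\circ R'=\{(x,z):(x,y)\in R\text{ and }(y,z)\in R'\text{ for some }y\}.
\]
This remains true if the middle element $y$ is confined to a list.

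A \emph{polynomial over $C$} is obtained from a polymorphism by fixing some of its arguments to colors in $C$. Its value is one of its arguments or a member of $C$. It preserves every definable relation that contains the constant tuples $(c,\dots,c)$, $c\in C$. By the description of generated relations,
\begin{equation}\label{eq:sep}
\text{$c,c'$ are not separated over $C$}\iff\text{$g(c,a)=g(a,c')=a$ for some polynomial $g$ over $C$.}
\end{equation}

As in~\cite{Bul}, we sort pairs of distinct colors by the operations they support. A pair is a \emph{semilattice pair} if some binary polymorphism is commutative on it. On any other pair all binary polymorphisms act as projections, so all polymorphisms commute with the exchange of its two elements. We call such a pair \emph{self-dual}. A \emph{tournament} is a binary polymorphism $t$ that is commutative on every semilattice pair and is the first projection on every self-dual pair. We say that $x$ \emph{beats} $y$ in $t$ if $t(x,y)=t(y,x)=x$. A ternary operation $m$ is a \emph{minority} on a pair if $m(x,y,y)=m(y,x,y)=m(y,y,x)=x$ for all $x,y$ in it.

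\begin{lemma}\label{lem:pairs}
\begin{enumerate}[(i)]
\item If $x\neq y$ and a polymorphism $s$ has $s(x,y)=s(y,x)=x$, then $x$ beats $y$ in some tournament.
\item Call a self-dual pair $\{x,y\}$ a \emph{Maltsev pair} if some polymorphism $f$ has $f(x,y,y)=f(y,y,x)=x$. There is a polymorphism $m$ that is a minority on all Maltsev pairs.
\item Suppose that there is no blocker at $a$, and let $c\ne a$. Then some polymorphism $f_c$ has $f_c(a,c,c)=f_c(c,c,a)=a$. If $\{a,c\}$ is a semilattice pair, then $a$ beats $c$ in some tournament.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a binary polymorphism $t$, the operation $t(s(u,v),s(v,u))$ agrees with $s$ on the pairs where $s$ is commutative, and is commutative wherever $t$ is. By repeating this we make $s$ commutative on all semilattice pairs. Then $s(s(u,v),s(v,u))$ is the required tournament.

(ii) Consider first a single Maltsev pair. If $f(y,x,y)=x$, then $f$ is a minority on it by self-duality. Otherwise $g(u,v,w)=f(u,f(u,v,w),w)$ is a majority on the pair, and $g(f(v,u,w),f(u,v,w),f(u,w,v))$ is a minority.

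Now let $m$ be a minority on a family of pairs, and let $m'$ be a minority on a further Maltsev pair $P$. If $m$ is not a minority on $P$, then one of $m(u,v,v)$, $m(v,u,v)$, $m(v,v,u)$ is an operation $d(u,v)$ that equals $u$ on the family and $v$ on $P$. Then $d(m,m')$ is a minority on the family and on $P$.

(iii) The first claim is~\eqref{eq:sep}. If $c$ beats $a$ in $t$, apply (i) to $s(u,v)=f_c(u,t(u,v),v)$.
\end{proof}

Bulatov's theorem~\cite{Bul} says that LHOM($H$) is polynomial-time solvable if on every pair some polymorphism is a semilattice, majority or minority operation, and that it is NP-complete otherwise. By Lemma~\ref{lem:pairs}, a structure with no blocker at any color falls in the first case. Blockers are closely related to the local conditions of~\cite{Tak}.

For a graph $G$ and vertex weights $x\geq0$, write $x(Q)=\sum_{v\in Q}x_v$, and let $\omega(G,x)$ be the largest weight of a clique. Let $\chi^*(G,x)$ be the least total weight of a fractional family of independent sets that covers each vertex $v$ at least $x_v$ times. We use two consequences of the theory of the Lov\'asz theta function.

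\begin{theorem}[{\cite[Chapter 9]{GLS}}]\label{thm:theta}
The following can be done in polynomial time.
\begin{enumerate}[(i)]
\item Given $G$ and $w\geq 0$, find $x\ge0$ with $\omega(G,x)\le1$ such that $\sum_vw_vx_v$ is at least half the largest $w$-weight of an independent set.
\item Given $G$ and $x\geq0$, find a number between $\omega(G,x)$ and $2\chi^*(G,x)$.
\end{enumerate}
\end{theorem}

A \emph{unique game} is a loopless multigraph in which each edge carries a bijection between the label sets $[R]$ of its ends. A labeling satisfies an edge if the bijection matches the two labels. The UGC~\cite{Kho} asserts that for every $\varepsilon>0$ there is an $R$ for which it is NP-hard to distinguish games where some labeling satisfies a $1-\varepsilon$ fraction of the edges from games where every labeling satisfies at most an $\varepsilon$ fraction.

For a Boolean function $g$ on a product space, the influence $\Inf_i(g)$ is the probability that, at a random point, the value of $g$ can be changed by changing coordinate $i$. We need the following form of the theorems of Kahn--Kalai--Linial and Friedgut.

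\begin{theorem}[{see \cite[Section 10.3]{OD}}]\label{thm:kkl}
For all $\delta,M>0$ there is $\tau>0$ with the following property. Let $C$ be a finite probability space with all point probabilities at least $1/10$. If $g:C^R\to\{0,1\}$ satisfies $\delta\le\E g\le1-\delta$ and $\sum_i\Inf_i(g)\le M$, then $\Inf_i(g)\ge\tau$ for some $i$.
\end{theorem}

\section{Retractions}\label{sec:retract}

The next lemma removes all colors that can be removed without disturbing $a$. Passing to a polynomial of smallest image is the idea of minimal sets in tame congruence theory~\cite{HM}.

\begin{lemma}\label{lem:retract}
Suppose that there is no blocker at $a$. Let $\emptyset\ne C\subseteq B\subseteq V(H)$ and $a\in B\setminus C$. Among the unary polynomials over $C$ that fix $a$, choose $e$ with $|e(B)|$ smallest. Put $B'=e(B)$ and $C'=C\cap B'$. Then one of the following holds.
\begin{enumerate}[(I)]
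\item There is a binary polynomial $+$ over $C'$ with $z+c=c+z=z$ for all $z\in B'\setminus C'$ and $c\in C'$.
\item $|C'|\ge2$, and for each $c\in C'$ there is a tournament $t_c$ in which all other members of $B'$ beat $c$. Every unary polynomial over $C'$ that fixes $a$ is the identity on $B'$. Any two distinct members of $C'$ are separated over $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $C'$ is non-empty because $e(C)\subseteq C$. Let $s$ be a unary polynomial over $C'$ with $s(a)=a$. It maps $B'$ into itself, and the image of $s\circ e$ cannot be smaller than $B'$. Since $s(z)\in\{z\}\cup C'$, we obtain:
\begin{equation}\label{eq:perm}
\text{$s$ permutes $B'$ and fixes every element of $B'\setminus C'$.}
\end{equation}

Suppose that $c\in C'$ and $\{a,c\}$ is a semilattice pair. Take a tournament $t_c$ in which $a$ beats $c$. The maps $t_c(\cdot,c)$ and $t_c(c,\cdot)$ fix $a$, so they are injective on $B'$. They also fix $c$. Hence all other members of $B'$ beat $c$.

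\CCase{1} $\{a,c\}$ is self-dual for some $c\in C'$.

Such a color $c$ beats no member of $B'$ in any tournament $t$, because $t(\cdot,c)$ fixes $a$ and so is injective. By the previous paragraph, $\{a,c'\}$ is therefore self-dual for every $c'\in C'$. It follows in the same way that all pairs inside $C'$ are self-dual. For $c\in C'$, the maps $f_c(\cdot,c,c)$ and $f_c(c,c,\cdot)$ fix $a$ and $c$ and send $z$ into $\{z,c\}$. By~\eqref{eq:perm} they are the identity on $B'$. So all pairs inside $C'\cup\{a\}$ are Maltsev pairs.

Fix $b\in C'$ and put $x+y=m(x,b,y)$. Let $c\in C'$, and let $s(x)$ be either $x+c$ or $c+x$. By~\eqref{eq:perm}, alternative (I) follows once we show that $s(a)=a$. This is clear if $c=b$. Otherwise $s$ exchanges $b$ and $c$. If $s(a)\ne a$, then $k=s(s(a))$ lies in $\{b,c\}$. The polynomial $m(x,s(s(x)),k)$ then fixes $a$ and sends both $b$ and $c$ to $k$, contradicting~\eqref{eq:perm}.

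\CCase{2} $\{a,c\}$ is a semilattice pair for every $c\in C'$.

If $C'=\{c\}$, then (I) holds with $t_c$. Assume $|C'|\geq2$. Let $s$ be a unary polynomial over $C'$ that fixes $a$, and let $c\in C'$. The polynomial $t_c(x,s(x))$ fixes $a$, so it takes the value $c$ somewhere on $B'$. This can only happen when $x=s(x)=c$. Thus $s$ is the identity on $B'$.

Finally, suppose that $g(c,a)=g(a,c')=a$ for a polynomial $g$ over $C'$. Then $g(c,\cdot)$ and $g(\cdot,c')$ are both the identity, and $c'=g(c,c')=c$. By~\eqref{eq:sep}, this proves (II).
\end{proof}

\section{The Structure of Conflicts}\label{sec:conflict}

In this section there is no blocker and no tripod at $a$. Let $B$ be a set of colors containing distinct $a,b,b'$. We say that $b,b'$ are \emph{poles} of $B$ if there are tournaments $\vee$ and $\wedge$ such that, for all $z\in B$,
\[
z\vee b=b\vee z=z,\qquad z\vee b'=b'\vee z=b',\qquad z\wedge b'=b'\wedge z=z,\qquad z\wedge b=b\wedge z=b.
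\]
We assume throughout the section that this is so.

A \emph{conflict} is a definable binary relation that does not contain $(a,a)$. It is \emph{lasting} if all its powers under composition are conflicts. The \emph{left side} of a relation $R$ is $\{z:(z,a)\in R\}$, and its \emph{right side} is $\{z:(a,z)\in R\}$. A definable relation $R\subseteq B^2$ is \emph{admissible} if both its projections are $B$ and it contains $(b,b)$ and $(b',b')$. It is \emph{central} if it contains
\[
K_0=(\{b\}\times B)\cup(B\times\{b'\}).
\]
Composing a central relation with an admissible one, in either order, gives a central relation.

Let $Z^-$ be the union of the left sides of all central conflicts, and let $Z^+$ be the union of their right sides. Neither set contains $a$. There is a symmetry that exchanges $b$ with $b'$ and $\vee$ with $\wedge$. It inverts the central relations, and so exchanges $Z^-$ with $Z^+$.

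\begin{lemma}\label{lem:A}
Let $z\in B$ and $F=\{a,z,b,b'\}$. There are no conflicts $K\ni(z,a)$ and $K'\ni(a,z)$ that both contain $(\{b\}\times F)\cup(F\times\{b'\})$. In particular $Z^-\cap Z^+=\emptyset$, and a composition of central conflicts is a central conflict.
\end{lemma}
\begin{proof}
Suppose that $K$ and $K'$ exist. Clearly $z\neq a$. If $z=b$ then $K'$ exhibits a blocker, and if $z=b'$ then $K$ does. So $|F|=4$.

Since $(z,a)\wedge(a,b')=(z\wedge a,a)$ lies in $K$, we have $z\wedge a=z$. Reversing the two arguments gives $a\wedge z=z$. Likewise $(b,a)\vee(a,z)\in K'$ gives $a\vee z=z$. Therefore
\[
(z,z)=(z,a)\vee(b,z)\in K,\qquad (z,z)=(a,z)\wedge(z,b')\in K'.
\]
Over $\{b,z,b'\}$, the relation $K$ now separates both $b$ and $z$ from $b'$, and $K'$ separates $b$ from $z$. This is a tripod.
\end{proof}

If $K$ is a central conflict containing $(z,a)$, and $x\in B$, then $K$ contains $(z,a)\wedge(x,b')$ and $(x,b')\wedge(z,a)$. Hence
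\begin{equation}\label{eq:absorb}
(z\wedge x,a),\ (x\wedge z,a)\in K.
\end{equation}
So a $\wedge$-product of members of $B$ lies in $Z^-$ as soon as one factor does. In particular, every member of $Z^-$ beats $a$ in $\wedge$. Moreover, any $p,q\in Z^-$ lie in the left side of a single central conflict: if $p\wedge q=q$ take one whose left side contains $p$, and otherwise take one whose left side contains $q$.

Every binary relation $R$ on a finite set has a power $E$ with $E\circ E=E$, its \emph{idempotent power}. If $R$ is an admissible lasting conflict, then so is $E$.

\begin{lemma}\label{lem:loop}
Let $R$ be admissible, with idempotent power $E$, and let $Z$ be one of $Z^-,Z^+,B$. If the right side of $R$ meets $Z$, then $(a,q),(q,q)\in E$ for some $q\in Z$. If the left side meets $Z$, then $(p,a),(p,p)\in E$ for some $p\in Z$.
\end{lemma}
\begin{proof}
By inverting $R$, it is enough to treat the right side. Let $(a,z)\in R$ with $z\in Z$. We claim that each $x\in Z$ has an $R$-successor in $Z$. Take any $(x,y)\in R$. This suffices for $Z=B$. For $Z=Z^-$, use $(x,y)\wedge(a,z)=(x,y\wedge z)$. The case $Z=Z^+$ is symmetric.

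So there is an infinite $R$-walk $a,x_1,x_2,\dots$ with all $x_i\in Z$. Write $E=R^k$, and let $q$ be a color that occurs twice among $x_k,x_{2k},\dots$.
\end{proof}

\begin{lemma}\label{lem:B}
The two sides of an admissible lasting conflict cannot both meet $Z^-$, and cannot both meet $Z^+$.
\end{lemma}
\begin{proof}
By symmetry, suppose that both sides meet $Z^-$. By Lemma~\ref{lem:loop}, there are $p,q\in Z^-$ such that the idempotent power $E$ contains $(p,a),(a,q),(p,p),(q,q)$. Since $E$ is a transitive conflict, it contains $(p,q)$ and its two sides are disjoint. In particular $p\ne q$. Let $K$ be a central conflict containing $(p,a)$ and $(q,a)$. By Lemma~\ref{lem:A}, $p,q\ne b'$ and $(a,q)\notin K$.

As $(p,a)\vee(a,q)\neq(a,a)$, we have $p\vee a=p$ or $a\vee q=q$. Both $\{a,p\}$ and $\{a,q\}$ are semilattice pairs, so $\vee$ is commutative on them. After inverting $E$ and exchanging the names $p,q$ if necessary, we may assume that $a\vee q=q$. Applying $\vee$ with $(b,q)$ to $(p,a)$ and to $(q,a)$ gives $(p,q),(q,q)\in K$.

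Over $\{p,q,b'\}$, the relation $E$ separates $p$ from $q$. So we obtain a tripod if we find a conflict that contains
\begin{equation}\label{eq:goal}
\big(\{p,q\}\times\{p,q,a\}\big)\cup\{(a,b'),(b',b')\}.
\end{equation}

\CCase{1} $(a,b')\notin E$. Compose $K$ with $E^{-1}$, confining the middle element to $\{q,b'\}$. The result contains~\eqref{eq:goal}. It is a conflict because $(a,q)\notin K$ and $(a,b')\notin E$.

\CCase{2} $(q,p)\in K$. The central conflict $K\circ K$ contains~\eqref{eq:goal}, through the middle elements $q$ and $b'$.

\CCase{3} $(a,b')\in E$ and $(q,p)\notin K$. First, $(a,b)\notin E$. Otherwise $(p,a)\vee(a,b)\in E$ would force $p\vee a=p$, and $K$ would contain $(q,a)\vee(b,p)=(q,p)$.

Let $K'$ consist of the pairs $(x,y)$ for which there are $u\in\{b,q,b'\}$ and $u'\in\{b,p,q,b'\}$ with
\[
(x,u)\in E,\qquad(u,u')\in K,\qquad(u',y)\in E.
\]
Put $F=\{a,q,b,b'\}$. Taking $u=u'=q$ shows that $(a,q)\in K'$. Taking $u=b$ shows that $\{b\}\times F\subseteq K'$, and taking $u'=b'$ shows that $F\times\{b'\}\subseteq K'$.

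By Lemma~\ref{lem:A} with $z=q$, the relation $K'$ must contain $(a,a)$. Let $u,u'$ witness this. Then $u\in\{q,b'\}$, since $(a,b)\notin E$. Also $u'\in\{p,b\}$, since $q$ and $b'$ lie in the right side of $E$. But then $K$ contains
\[
\big((u,u')\wedge(q,b')\big)\vee(b,p)=(q,p),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:C}
No side of an admissible lasting conflict meets both $Z^-$ and $Z^+$.
\end{lemma}
\begin{proof}
After inverting the relation if necessary, suppose that its left side meets both. By Lemma~\ref{lem:loop}, there are $l\in Z^-$, $k\in Z^+$ and $q\in B$ such that the idempotent power $E$ contains $(l,a),(l,l),(k,a),(k,k)$ and $(a,q)$.

We first show that $\{a,q\}$ is a semilattice pair. Since $\{a,l\}$ is one, $a$ beats $l$ in some tournament $t$. Put $g(x,y)=t(y\wedge x,x)$, so that $g(a,l)=a$. If $\{a,q\}$ were self-dual, we would have $g(q,a)=a$, and $g$ would send $(a,q),(l,a)$ to $(a,a)$.

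So $a$ beats $q$ in some tournament $*$. From $(l,a)*(a,q)\in E$ we see that $l$ beats $a$ in $*$, and the same holds for $k$. Hence $E$ contains
\[
(k,a)*(l,l)=(k*l,\,l)\qquad\text{and}\qquad(k,k)*(l,a)=(k*l,\,k).
\]
Thus $E$ contains $(k,l)$ or $(l,k)$. By the symmetry between $Z^-$ and $Z^+$, we may assume that $(k,l)\in E$.

Let $K$ be a central conflict containing $(l,a)$. By Lemma~\ref{lem:B} the right side of $E$ misses $Z^-$, so $E\circ K$ is a central conflict. It contains $(k,a)$. Then $k\in Z^-\cap Z^+$, contradicting Lemma~\ref{lem:A}.
\end{proof}

We now pass from colors to vertices. Let $S\subseteq B^W$ be a definable relation that contains the constant tuples $b$ and $b'$ and projects onto $B$ in each coordinate. Its binary projections $S_{uv}$ are admissible. Write $u\prec v$ if $S_{uv}$ is contained in a central conflict. Write $u\sqsubseteq v$ if, for all $u',v'\in W$,
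\[
u'\prec u\ \Rightarrow\ u'\prec v\qquad\text{and}\qquad v\prec v'\ \Rightarrow\ u\prec v'.
\]
The relation $\sqsubseteq$ is reflexive and transitive.

\begin{theorem}\label{thm:order}
\begin{enumerate}[(i)]
\item The relation $\prec$ is a strict partial order. If $u\prec v$, then $S_{uv}$ is a lasting conflict.
\item If $X$ is an antichain of $\prec$, then some tuple of $S$ uses neither $b$ nor $b'$ on $X$.
\item If $S_{uv}$ is a lasting conflict, then $u\sqsubseteq v$ or $v\sqsubseteq u$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $(a,a)\in S_{uu}$ and $S_{uv'}\subseteq S_{uv}\circ S_{vv'}$. Central conflicts are closed under composition by Lemma~\ref{lem:A}. Both claims follow.

(ii) Let $u,v\in X$, possibly equal. Suppose that $S_{uv}\subseteq K_0$. Being admissible, $S_{uv}$ then contains $(b,z)$ and $(z,b')$ for all $z\in B\setminus\{b,b'\}$, and so $S_{uv}\circ S_{uv}=K_0$. Thus $K_0$ is definable, hence a central conflict, and $u\prec v$. This is impossible.

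So there is $y^{uv}\in S$ with $y^{uv}_u\ne b$ and $y^{uv}_v\ne b'$. Form $y^u=\bigwedge_{v\in X}y^{uv}$, with any bracketing. It avoids $b'$ on $X$, and $y^u_u\neq b$ by conservativity. In the same way, $\bigvee_{u\in X}y^u$ avoids both $b$ and $b'$ on $X$.

(iii) By Lemmas~\ref{lem:B} and~\ref{lem:C}, we can name the two vertices so that the right side of $S_{uv}$ misses $Z^-$ and its left side misses $Z^+$. Then $S_{uv}\circ K$ and $K\circ S_{uv}$ are central conflicts for every central conflict $K$. Hence $u\sqsubseteq v$.
\end{proof}

\section{Approximation for Structures with no Blocker and no Tripod}\label{sec:alg}

We prove part (1) of Theorem~\ref{thm:main}. Some color $a\in A$ earns at least a $1/h$ fraction of the optimum. We try each color, so from now on $a$ is fixed and $w_v=w(v,a)$. Call a set of vertices \emph{feasible} if some solution gives color $a$ to all of them. We look for a heavy feasible set. The algorithm for LHOM($H$) lets us find a solution, if there is one, under any further restriction of the lists.

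Let $V$ be the set of vertices $v$ for which $\{v\}$ is feasible. The \emph{conflict graph} $G$ has vertex set $V$, and $u,v$ are adjacent if the projection of the set of solutions to $(u,v)$ is a lasting conflict. It can be built in polynomial time, and feasible sets are independent in it.

The algorithm starts from a vector $x\geq 0$ with $\omega(G,x)\le1$. The \emph{value} of such a vector is $\sum_v w_vx_v$. To round $x$ we need estimates of clique weights. A \emph{$\Lambda$-estimator} takes a set $X\subseteq V$ and non-negative weights $x$ on $X$, and returns a number between $\omega(G[X],x)$ and $\Lambda\,\omega(G[X],x)$. We first assume that an estimator is given, and construct one in Section~\ref{sec:ratio}.

\subsection{Choosing an Antichain}

\begin{lemma}\label{lem:slice}
Let $W\subseteq V$ and $S$ be as in Theorem~\ref{thm:order}, and suppose that $u,v\in W$ are adjacent in $G$ exactly when $S_{uv}$ is a lasting conflict. Let $\omega(G[W],x)\le1$. Given $\prec$ and a $\Lambda$-estimator, we can find in polynomial time an antichain $X$ of $\prec$ and weights $x'\geq 0$ on $X$ such that
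\[
\omega(G[X],x')\le1\qquad\text{and}\qquad\sum_{v\in X}w_vx'_v\ge\frac1{9\Lambda}\sum_{v\in W}w_vx_v .
\]
\end{lemma}
\begin{proof}
We ignore the vertices with $x_v=0$, and assume that some vertex remains. For $u\sqsubseteq v$, let $\lambda(u,v)$ be the estimate for the set $I(u,v)=\{z:u\sqsubseteq z\sqsubseteq v\}$. A \emph{staircase} is a sequence
\[
u_1\sqsubseteq v_1\prec u_2\sqsubseteq v_2\prec\dots\prec u_k\sqsubseteq v_k,
\]
and its length is $\sum_i\lambda(u_i,v_i)$. For $i<j$, each member of $I(u_i,v_i)$ precedes each member of $I(u_j,v_j)$ in $\prec$. So a union of cliques, one from each of these sets, is a clique. The largest length $\Phi$ of a staircase therefore satisfies $\Phi\le\Lambda$.

Let $\alpha_v$ be the largest length of a staircase with $v_k\prec v$, or $0$ if there is none. Let $\beta_v$ be the minimum of $\Phi$ and of all $\alpha_{v'}$ with $v\prec v'$. These numbers are found by a longest path computation in an acyclic digraph. If $u\prec v$, then $\beta_u\le\alpha_v$. If $u\sqsubseteq v$, then
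\begin{equation}\label{eq:windows}
\alpha_u\le\alpha_v,\qquad\beta_u\le\beta_v,\qquad\beta_v-\alpha_u\ge\lambda(u,v).
\end{equation}
The first two inequalities follow from the definition of $\sqsubseteq$. For the third, append $u\sqsubseteq v$ to the staircase that defines $\alpha_u$. In particular $\ell_v:=\beta_v-\alpha_v\ge x_v>0$.

Choose $\theta$ uniformly in $[0,\Phi]$. Let $X$ consist of the vertices $v$ for which $\theta$ lies in the middle third of $[\alpha_v,\beta_v]$, and put $x'_v=x_v/(3\ell_v)$. Then $X$ is an antichain. The expected contribution of $v$ to the new value is
\[
\frac{\ell_v}{3\Phi}\cdot\frac{w_vx_v}{3\ell_v}\ \ge\ \frac{w_vx_v}{9\Lambda}.
\]
There are only $O(|W|)$ different outcomes, and we take the best.

It remains to check a non-empty clique $Q\subseteq X$. By Theorem~\ref{thm:order}(iii), there are $u,v\in Q$ with $Q\subseteq I(u,v)$. For every $z\in Q$, \eqref{eq:windows} gives
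\[
\tfrac13\ell_u\le\beta_u-\theta\le\beta_z-\theta\le\tfrac23\ell_z,\qquad
\tfrac13\ell_v\le\theta-\alpha_v\le\theta-\alpha_z\le\tfrac23\ell_z .
\]
Therefore $x(Q)\le\beta_v-\alpha_u\le\frac23(\ell_u+\ell_v)\le3\ell_z$. So $x'_z\le x_z/x(Q)$ for all $z\in Q$, and $x'(Q)\le1$.
\end{proof}

\subsection{The Rounding Procedure}

\begin{lemma}\label{lem:round}
Given a $\Lambda$-estimator, weights $w\geq 0$ and a vector $x\geq0$ with $\omega(G,x)\le1$, we can find in polynomial time a feasible set of weight at least $2^{-h}(9\Lambda h)^{-h}\sum_vw_vx_v$.
\end{lemma}
\begin{proof}
We maintain a set $W\subseteq V$, sets of colors $C\subseteq B$ with $a\in B$, a relation $S\subseteq B^W$, and weights $x$ on $W$, subject to the following conditions.
\begin{enumerate}[(S1)]
\item $S$ is the projection to $W$ of the set of solutions of the input with some lists reduced. It projects onto $B$ in every coordinate.
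\item $S$ contains the constant tuple $c$ for each $c\in C$.
\item Vertices $u,v\in W$ are adjacent in $G$ exactly when $S_{uv}$ is a lasting conflict.
\item $\omega(G[W],x)\le1$.
\end{enumerate}
The relation $S$ is stored implicitly, by the reduced lists. All four conditions survive projection to a subset of $W$.

To begin, group the vertices of $V$ by the set $B$ of colors that they take in solutions. Let $W$ be the group of largest value, and let $C=\emptyset$. This loses a factor of at most $2^h$. We stop as soon as $a\in C$, because $W$ is then feasible. Until then, we repeat the following three steps.

\medskip\noindent\textbf{Step 1. Retracting.} If $C\ne\emptyset$, apply Lemma~\ref{lem:retract}. Replace $B$ by $B'$, $C$ by $C'$, and $S$ by $S'=S\cap(B')^W$.

By (S2), $e(S)\subseteq S'\subseteq S$. So (S1) and (S2) continue to hold. Since $e(a)=a$, a power of $S'_{uv}$ contains $(a,a)$ exactly when the same power of $S_{uv}$ does, which gives (S3). The value is unchanged, and $|B\setminus C|$ does not grow.

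\medskip\noindent\textbf{Step 2. Leaving $C$.} We find $y\in S$ such that the vertices with $y_v\notin C$ carry at least a $1/(9\Lambda)$ fraction of the present value. In the last case below we also change $W$ and $x$. If $C=\emptyset$, any tuple will do.

\CCase{1} Alternative (I) holds. For each $v\in W$ take $y^v\in S$ with $y^v_v=a$. Start with any $y\in S$. Go through the vertices $v$ in order, and replace $y$ by $y+y^v$ independently with probability $1/2$. This is the random subproduct construction known from group algorithms~\cite{BCFLS}.

Fix a vertex $u$, and consider the last $v$ with $y^v_u\notin C$. It exists because $y^u_u=a$. If $y_u\notin C$ just before the step for $v$, then skipping the step keeps it so. If $y_u\in C$, then performing the step moves it out of $C$. Later steps add colors of $C$ at $u$, and so do not change a color outside $C$. Hence in the end $y_u\notin C$ with probability at least $1/2$.

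Each coordinate follows a Markov chain on at most $h$ states, so all conditional probabilities can be computed. The method of conditional expectations gives a tuple $y$ that is outside $C$ on at least half of the value.

\smallskip
In the other cases alternative (II) holds. As there is no tripod, $C=\{b,b'\}$. Put $\vee=t_b$ and $\wedge=t_{b'}$.

\CCase{2} Some $z\in B\setminus C$ beats both $b$ and $b'$ in one of these tournaments, say in $\vee$. Let $Z$ be the set of all colors in $B\setminus C$ that beat $b'$ in $\vee$. For each $v\in W$ take $y^v\in S$ with $y^v_v=z$. All entries of $y^v\vee b'$ lie in $Z\cup\{b'\}$, and the entry at $v$ is $z$. So all entries of $y=\bigvee_v(y^v\vee b')$ lie in $Z$.

\CCase{3} There is no such $z$. Then $b,b'$ are poles of $B$. We compute the relations $S_{uv}$, and hence $\prec$. Replace $W,x$ by the output $X,x'$ of Lemma~\ref{lem:slice}, and project $S$ to $X$. By Theorem~\ref{thm:order}(ii), some $y\in S$ has no entry in $C$. We find it with the algorithm for LHOM($H$).

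\medskip\noindent\textbf{Step 3. Adding a color.} Choose $c\in B\setminus C$ such that $\{v\in W:y_v=c\}$ has the largest value. Restrict $W$, $S$ and $x$ to this set, and add $c$ to $C$.

\medskip
Each round preserves (S1)--(S4), decreases $|B\setminus C|$, and loses a factor of at most $9\Lambda h$. So we stop after at most $h$ rounds. By (S4) we have $x_v\le1$, so the weight of the final set $W$ is at least its value.
\end{proof}

\subsection{Analyzing the Approximation Ratio}\label{sec:ratio}

We use Lemma~\ref{lem:round} twice. The first use ignores running time, and shows that the theta function is a good estimator.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $\rho=2^h(9h)^h$. Let $x\geq0$ satisfy $\omega(G,x)\le1$. Apply Lemma~\ref{lem:round} with exact clique weights, so that $\Lambda=1$. For every $w\ge0$ it gives an independent set of weight at least $\rho^{-1}\sum_vw_vx_v$. By linear programming duality, $\chi^*(G,x)\le\rho$. Scaling $x$, and setting it to zero outside $X$, we conclude that
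\[
\chi^*(G[X],x)\le\rho\,\omega(G[X],x)\qquad\text{for all }X\subseteq V\text{ and }x\ge0 .
\]
Theorem~\ref{thm:theta}(ii) therefore provides a polynomial-time $2\rho$-estimator.

Now take $x$ from Theorem~\ref{thm:theta}(i). Its value is at least half the weight of any feasible set. Lemma~\ref{lem:round} with $\Lambda=2\rho$ turns it into a feasible set, and we output a solution that gives color $a$ to this set. Including the choice of $a$, the ratio is at most $2h\cdot2^h(18\rho h)^h=h^{O(h^2)}$.
\end{proof}

\section{Hardness for Structures with a Blocker or a Tripod}\label{sec:hard}

The reduction for a blocker is the usual one from \textsc{Maximum Independent Set}, as in~\cite{KSTW,JKN}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take a definable relation that contains $(c,a),(a,c),(c,c)$ and not $(a,a)$. Given a graph on $n$ vertices, give each vertex the list $\{a,c\}$ and profit $1$ for $a$, and put a gadget for the relation on each edge. The sets of original vertices that can be colored $a$ are exactly the independent sets. The independence number is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{Zuc}.
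\end{proof}

For the rest of the section, $C$ is a tripod at $a$ and $B=C\cup\{a\}$. We may assume that there is no blocker at $a$. We show that a polynomial can output $a$ only at a point where three regions meet, one for each color of $C$. In a long code that cannot be decoded, such points will be rare.

\subsection{Polynomials over a Tripod}

\begin{lemma}\label{lem:tripod}
The colors of $C$ can be named $p,q,r$ so that every $R$-ary polynomial $f$ over $C$ has the following properties.
\begin{enumerate}[(i)]
\item For $x\in B^R$ and $c\in C$, let $x^c$ be obtained by changing each $a$ in $x$ to $c$. If $f(x)=a$, then $f(x^c)=c$ for all $c\in C$.
\item On $C^R$, the indicator of $f(x)=r$ is non-decreasing for the order $p<q<r$.
\item On $C^R$, changing an entry from $p$ to $q$ does not increase the indicator of $f(x)=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:retract}. Alternative (I) is impossible, since the polynomial $e(x)+e(y)$ would show by~\eqref{eq:sep} that no two colors of $C$ are separated. So (II) holds. Similarly, if $e(c)=e(c')=k$ for $c,c'\in C$, then $t_k(e(x),e(y))$ shows that $c,c'$ are not separated. Hence $e$ is injective on $C$, and $C'=C$ and $B'=B$.

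So every unary polynomial over $C$ that fixes $a$ is the identity on $B$. This proves (i): substitute a single variable for all the entries $a$ of $x$.

For $c\in C$, the tournament $t_c$ acts on $C$ as the maximum of a linear order $<_c$ with least element $c$. For $c'\in C\setminus\{c\}$, the map $t_c(\cdot,c')$ moves $c$, so it does not fix $a$. Thus $t_c(a,c')=c'$. If a unary polynomial $s$ over $C$ has $s(a)=c$, then $t_c(x,s(x))$ fixes $a$ and is the identity. Therefore
\begin{equation}\label{eq:descend}
s(a)=c\quad\Longrightarrow\quad s(x)\le_c x\ \text{ for all }x\in C.
\end{equation}

Each order $<_c$ decides the pair $C\setminus\{c\}$. Suppose that the three decisions are cyclic, say
\[
p<_pq<_pr,\qquad q<_qr<_qp,\qquad r<_rp<_rq.
\]
Then $s(x)=t_r(t_p(x,q),p)$ has $s(a)=q$ and $s(r)=p$, contrary to~\eqref{eq:descend}. So the decisions are transitive, and we can choose the names so that
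\[
p<_pq<_pr,\qquad q<_qp<_qr,\qquad r<_rq<_rp .
\]

Fixing all but one coordinate of $f$ to colors in $C$ gives a unary polynomial $s$. Parts (ii) and (iii) amount to the three implications below. They are trivial if $s$ is the identity, so assume that $s(a)\in C$.
\begin{itemize}
\item[--] If $s(q)=r$, then $s(r)=r$. Indeed, \eqref{eq:descend} forces $s(a)=r$, and then $s(r)\le_r r$.
\item[--] If $s(q)=p$, then $s(p)=p$. Here \eqref{eq:descend} forces $s(a)=p$, and then $s(p)\le_pp$.
\item[--] If $s(p)=r$, then $s(q)=r$. Here \eqref{eq:descend} forces $s(a)=r$ and $s(q)\in\{q,r\}$. If $s(q)=q$, then $t_q(s(x),p)$ sends $a$ to $r$ and $q$ to $p$, contrary to~\eqref{eq:descend}.\qedhere
\end{itemize}
\end{proof}

\subsection{The Reduction}

We use biased long codes and decode monotone functions through their influences, in the tradition of Dinur and Safra~\cite{DS} and Khot and Regev~\cite{KR}. Our constraints must hold even on the edges of the game that a labeling fails to satisfy. For this reason the long codes are attached to walks.

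Fix an integer $N\geq2$. Put $\kappa=2^{-N}$, and $\eta_j=2^{-j}/10$ for $1\le j\le N$. Let $\tau\leq 1$ be given by Theorem~\ref{thm:kkl} for $\delta=\kappa/2$ and $M=8/\kappa$. Let $J=\lceil320/(\tau\kappa)\rceil$, and choose
\[
0<\varepsilon<\min\Big\{2^{-J-1},\ \frac{\kappa}{16}\Big(\frac{\tau^2}{60}\Big)^2\Big\}.
\]
Consider a unique game with gap $(1-\varepsilon,\varepsilon)$ and label set $[R]$.

A \emph{walk of level $k$} is a walk with $2^k-1$ edges. For $k\ge1$ it consists of two walks of level $k-1$, its \emph{halves}, joined by a middle edge. We identify the label sets along a walk by means of its bijections. A random walk starts at a vertex chosen with probability proportional to its degree. Then each of its edges is uniform, and its halves are random walks too.

\paragraph{Constraints} For each walk $P$ of level at most $J$ and each $x\in B^R$, create a vertex $(P,x)$, and denote its color by $f_P(x)$. We impose two kinds of constraints, both by gadgets of constant size.
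\begin{enumerate}
\item The table $f_P$ is the restriction to $B^R$ of a polynomial over $C$. These tables form the relation generated by the $R$ projections and the three constant tables.
\item If $P'$ is a half of $P$ and $x\in C^R$, then $(f_P(x),f_{P'}(x))$ lies in the relation generated by $(p,p),(q,q),(r,r),(p,q),(p,r)$.
\end{enumerate}
Let $g_P:C^R\to\{0,1\}$ be the indicator of $f_P(x)=r$. By Lemma~\ref{lem:tripod}(ii), the second constraint implies
\begin{equation}\label{eq:halves}
g_P\le g_{P'}\qquad\text{whenever $P'$ is a half of $P$.}
\end{equation}

\paragraph{Profits} Choose $k$ uniformly in $\{1,\dots,J\}$, a random walk $P$ of level $k$, and $(y,t)$ uniformly in $[0.1,0.3]^2$. Let $x^{(j)}\in B^R$ have independent entries, equal to $a,r,q,p$ with probabilities $\eta_j,\ y,\ t,\ 1-\eta_j-y-t$. We assign profits for color $a$ so that the total profit of a solution is
\[
\sum_{j=1}^N\frac1{\eta_j}\Pr\big[f_P(x^{(j)})=a\big].
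\]
These profits are rational, and the instance is built in polynomial time.

\begin{lemma}\label{lem:yes}
If some labeling satisfies a $1-\varepsilon$ fraction of the edges, then some solution has profit at least $N/2$.
\end{lemma}
\begin{proof}
If all edges of $P$ are satisfied, let $f_P$ be the projection to the common label of its vertices. Otherwise let $f_P$ be the constant $p$. All constraints hold. A random walk is of the first kind with probability at least $1-2^J\varepsilon\ge1/2$, and a projection outputs $a$ on $x^{(j)}$ with probability $\eta_j$.
\end{proof}

\subsection{Soundness}

Assume now that no labeling satisfies more than an $\varepsilon$ fraction of the edges, and fix a solution. Let $\Omega=[0.1,0.4]^2$. For $(y,t)\in\Omega$, give $C^R$ the product measure in which $r,q,p$ have probabilities $y,\ t,\ 1-y-t$. Put
\[
\varphi_P(y,t)=\Pr[f_P(x)=r],\qquad\psi_P(y,t)=\Pr[f_P(x)=p].
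\]
By Lemma~\ref{lem:tripod}, $\varphi_P$ is non-decreasing in both arguments, and $\psi_P$ is non-increasing in $t$.

\begin{lemma}\label{lem:sharp}
For random $k$ and $P$ as above, and $(y,t)$ uniform in $\Omega$, we have $\E\min(\varphi_P,1-\varphi_P)\le\kappa$.
\end{lemma}
\begin{proof}
Suppose not. Then $\kappa/2\le\varphi_P\le1-\kappa/2$ with probability at least $\kappa$. For a monotone function $g:C^R\to\{0,1\}$,
\begin{equation}\label{eq:inf}
\Inf_i(g)=\E[g\mid x_i=r]-\E[g\mid x_i=p].
\end{equation}
Hence $\sum_i\Inf_i(g_P)=\partial\varphi_P/\partial y$, whose average over $\Omega$ is less than $4$. So this sum exceeds $8/\kappa$ with probability at most $\kappa/2$. By Theorem~\ref{thm:kkl}, with probability at least $\kappa/2$ some label has influence at least $\tau$ on $g_P$.

Let $\mu_k$ be the mean of $\varphi_P(y,t)$ over walks of level $k$ and over $\Omega$. Let $P'$ and $P''$ be the halves of $P$. By~\eqref{eq:halves},
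\[
\E\,\|g_{P'}-g_P\|_1=\frac1J\sum_{k=1}^J(\mu_{k-1}-\mu_k)\le\frac1J,
\]
and the same holds for $P''$. So each of the two distances exceeds $\tau/40$ with probability at most $\kappa/8$. By~\eqref{eq:inf}, the influences of two monotone functions differ by at most $20$ times their $L_1$ distance. Thus, with probability at least $\kappa/4$, one label has influence at least $\tau/2$ on both $g_{P'}$ and $g_{P''}$. Fix $k,y,t$ for which this probability is at least $\kappa/4$.

The right-hand side of~\eqref{eq:inf} is the inner product of $g$ with a function of $x_i$ that has mean zero and squared norm $1/y+1/(1-y-t)\le15$. Bessel's inequality gives $\sum_i\Inf_i(g)^2\le15$. So at most $60/\tau^2$ labels have influence at least $\tau/2$.

We label the vertices of the game independently. A vertex tosses a fair coin, and accordingly samples a random walk $Q$ of level $k-1$ that ends at it or that starts at it. It then takes a uniformly random label of influence at least $\tau/2$ on $g_Q$, or an arbitrary label if there is none. Given the middle edge of $P$, its two halves are independent random walks that end and start at the ends of this edge. The expected fraction of satisfied edges is therefore at least $\frac14\cdot\frac\kappa4\cdot(\tau^2/60)^2>\varepsilon$, a contradiction.
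\end{proof}

\begin{lemma}\label{lem:no}
The profit of the solution is $O(\log N)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix $P$ and drop it from the notation. Fix also $(y,t)\in[0.1,0.3]^2$ and $\eta=\eta_j$, and let $x=x^{(j)}$. The tuples $x^p,x^q,x^r$ have the product distributions with parameters $(y,t)$, $(y,t+\eta)$ and $(y+\eta,t)$. By Lemma~\ref{lem:tripod}(i) and (iii),
\[
\Pr[f(x)=a]\le\min\big\{\psi(y,t)-\psi(y,t+\eta),\ \ 1-\varphi(y,t+\eta),\ \ \varphi(y+\eta,t)\big\}.
\]
If $\varphi(y,t+\eta)>1/2$ or $\varphi(y+\eta,t)\le1/2$, then this is at most the value of $\min(\varphi,1-\varphi)$ at one of these two points. By Lemma~\ref{lem:sharp}, all such cases together contribute $O(\kappa\sum_j\eta_j^{-1})=O(1)$ to the profit.

For the other cases, let $\sigma(y)$ be the largest $t\in[0.1,0.4]$ with $\varphi(y,t)\le1/2$, or $0.1$ if there is none. The function $\sigma$ is non-increasing, and in these cases
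\begin{equation}\label{eq:wall}
\sigma(y+\eta)\le t\le\sigma(y)-\eta .
\end{equation}
Let $\nu_y$ be the measure on $[0.1,0.4]$ with density $-\partial\psi/\partial t$. It is non-negative, and its total mass is at most $1$. Put $\Delta_\eta(y)=\sigma(y)-\sigma(y+\eta)$ and
\[
T_\eta(y)=\frac1\eta\int\nu_y([t,t+\eta])\,dt,
\]
where the integral is over those $t\in[0.1,0.3]$ that satisfy~\eqref{eq:wall}. It is enough to show that
\[
\sum_{j=1}^N\int_{0.1}^{0.3}T_{\eta_j}(y)\,dy=O(\log N).
\]

Take $u\in[0.1,0.4]$ and write $\gamma=\sigma(y)-u$. The values $t\in[u-\eta,u]$ that satisfy~\eqref{eq:wall} form a set of measure zero unless $0<\gamma\le\Delta_\eta(y)$. In that event the set has measure at most $\min(\eta,\gamma)$. Exchanging the order of integration, we get
\[
T_\eta(y)\le\int\min(1,\gamma/\eta)\,\mathbf 1\big[0<\gamma\le\Delta_\eta(y)\big]\,\nu_y(du)\le1 .
\]

We have $\int_{0.1}^{0.3}\Delta_\eta(y)\,dy\le\eta$. So for each $j$, the values $y$ with $\Delta_{\eta_j}(y)>N\eta_j$ form a set of measure at most $1/N$. Summed over all $j$, they contribute at most $1$.

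For all other pairs $(j,y)$, the integrand vanishes unless $\eta_j\ge\gamma/N$. The numbers $\eta_j$ form a geometric progression with ratio $1/2$, so for every $\gamma>0$,
\[
\sum_{j:\ \eta_j\ge\gamma/N}\min(1,\gamma/\eta_j)\le\log_2N+3 .
\]
Integrating this bound over $u$ and $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the UGC implies that it is NP-hard to distinguish optimum at least $N/2$ from optimum $O(\log N)$. The constant $N$ is arbitrary.
\end{proof}

\section{Conclusion}

For a finite structure with a tractable list homomorphism problem, blockers and tripods are the only obstacles to approximating the maximum profit within a constant. When both are absent, the clique inequalities of the conflict graph determine the optimum up to a constant, and their solutions can be rounded deterministically. This holds even for targets, such as linear equations, whose minimization problem has no constant factor approximation unless P = NP.

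Our proofs use lists in an essential way, both for the tournaments and in Lemma~\ref{lem:B}. It would be interesting to know whether similar obstructions govern the problem without lists, or the problem in which profits depend on the colors of several vertices.

\end{document}
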